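# Optimal decay toward Navier–Stokes–Fourier shocks: large perturbations and large amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that small $H^2$ perturbations of a weak viscous shock of the one-dimensional Navier–Stokes–Fourier system decay like $t^{-1/4}$ in $L^\infty$, up to a shift. We prove this rate for arbitrarily large $H^1$ perturbations of weak shocks. The admissible shock strength depends only on bounds for the data. We also prove the rate for every spectrally stable shock, of any amplitude, when the gradient of the perturbation is small in terms of its $L^2$ norm. No $L^1$ or zero-mass condition is imposed. In both cases the perturbation tends to zero in $H^1$.

## 1. Introduction

Consider
$$
v_t=u_x,\qquad u_t+p_x=\mu\Big(\frac{u_x}v\Big)_x,\qquad E_t+(pu)_x=\Big(\frac{\kappa\theta_x+\mu uu_x}{v}\Big)_x \tag{1.1}
$$
on $\mathbb R$, with $p=R\theta/v$, $E=c_v\theta+u^2/2$ and constants $R,c_v,\mu,\kappa>0$. Put $\gamma=1+R/c_v$, $q=(v,u,\theta)$ and $U=(v,u,E)$.

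Let $\bar q=(V,\bar u,\Theta)$ be the profile of a 3-shock with end states $q_\pm$, speed $\sigma$ and strength $\delta=v_+-v_->0$. Thus $c_+<\sigma<c_-$, where $c_\pm^2=\gamma p_\pm/v_\pm$. The profile exists for every amplitude [G].

Call $\varpi:\mathbb R\to\mathbb R^3$ *admissible* if it is bounded, decays exponentially and satisfies $\int\varpi\cdot\bar q'<0$. The shift $X$ and the perturbation $z$ are defined by
$$
z(t,x)=q(t,x+\sigma t+X(t))-\bar q(x),\qquad X'=\int\varpi\cdot z\,dx,\qquad X(0)=0. \tag{1.2}
$$
Chen and Wang [CW] use
$$
\varpi=-\frac{M_*}{\delta}\big(1+\delta^{-1/4}(V-v_-)\big)\Big(\frac{R\Theta V'}{V^2},\bar u',\frac{c_v\Theta'}\Theta\Big),\qquad M_*=\frac{3(\gamma+1)}{4v_-c_-}\Big(1+\frac{2\kappa(\gamma-1)^2}{\mu R\gamma}\Big). \tag{1.3}
$$
We write $\|\cdot\|$ for the spatial $L^2$ norm, $z_0=z(0)$, and
$$S(z)=\|z\|_\infty+\|z_x\|.$$

Let $L$ be the linearization of (1.1) at the profile, in the frame of the shock. *Spectral stability* means:

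**(S)** $LY=\lambda Y$ has no nonzero solution $Y\in H^2$ with $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$.

### Previous results

* **Weak shocks, small data.** Kang, Vasseur and Wang [KVW] proved $\|z(t)\|_\infty\to0$ for small $H^1$ data. For small $H^2$ data, Chen and Wang [CW] proved $\|z\|_\infty+|X'|\le C_\delta\|z_0\|_{H^2}(1+t)^{-1/4}$, with $o(t^{-1/4})$ for each datum. They also showed that the exponent in the uniform bound is optimal. Chen [C] obtained rates for small perturbations of composite waves.
* **Weak shocks, large data.** Tang and Zhang [TZ] treated a class of large data with small $L^2$ norm. Zhang and Zhao [ZZ] proved $L^\infty$ convergence, without a rate, for general large $H^1$ data in the *isentropic* system. They announce non-isentropic results and decay rates for future papers. A half-line problem in radiative magnetohydrodynamics is studied in [RM].
* **Large amplitudes.** Mascia and Zumbrun [MZ] proved that spectral stability, in Evans function form, implies stability under perturbations small in $L^1$ and in a higher Sobolev space; see also [YZ]. Condition (S) is known for weak shocks [HZ] and has been checked numerically over a wide range of amplitudes and gas parameters [HLZ]. See [H] for recent work on strong shocks.

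### New results

**Theorem 1 (large perturbations).** *Fix $q_+$ and $M\ge1$. There is $\delta_0>0$, depending only on $M$, $q_+$ and the gas constants, with the following property. Let $0<\delta\le\delta_0$, use the shift (1.3), and suppose*
$$
\|z_0\|_{H^1}\le M,\qquad v_0,\theta_0\ge1/M. \tag{1.4}
$$
*Then (1.1) has a unique global strong solution, $v$ and $\theta$ are bounded above and away from zero, and*
$$
\|z(t)\|_{H^1}+(1+t)^{1/4}\big(\|z(t)\|_\infty+\|z_x(t)\|+|X'(t)|\big)\le C_M\|z_0\|_{H^1}, \tag{1.5}
$$
$$
\|z(t)\|_{H^1}+t^{1/4}\big(\|z(t)\|_\infty+\|z_x(t)\|+|X'(t)|\big)\to0\quad\text{as }t\to\infty. \tag{1.6}
$$
*The constant $C_M$ depends on $M$ and on the shock.*

**Theorem 2 (arbitrary amplitude).** *Fix a shock of any strength satisfying (S), and an admissible $\varpi$. For every $M\ge1$ there are $\varepsilon_M,C_M>0$ with the following property. If*
$$
\|z_0\|_{H^1}\le M,\qquad \|\partial_xz_0\|\le\varepsilon_M,
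$$
*then the conclusions of Theorem 1 hold. Moreover,*
$$
\int_0^\infty\big(\|z_x\|^2+|X'|^2\big)dt\le C\|z_0\|_{H^1}^2,\qquad S(z(t))\le C_MS(z(\tau))\quad(0\le\tau\le t), \tag{1.7}
$$
$$
t\,\big(S(z(t))+|X'(t)|\big)^4\le C_M\|z_0\|_{H^1}^2\int_{t/2}^t\|z_x\|^2d\tau . \tag{1.8}
$$

Weak shocks satisfy (S); we reprove this in Lemma 7.1. So Theorem 2 contains the decay estimates of [CW], and Theorem 1 is unconditional. By the lower bound in [CW], the exponent for $\|z\|_\infty$ in (1.5) cannot be increased in Theorem 1. The $L^2$ convergence in (1.6) is not contained in [KVW] or [CW], even for small data. For shocks that are not weak, (S) is a hypothesis and is not proved here.

### Method and credit

The main estimate is the second inequality in (1.7). From [CW] we take two ideas: the time derivative obeys better estimates than the perturbation, and transversal components can be estimated against the kernel of a scalar parabolic equation. Sections 3 and 4 show that (S) can replace the smallness of the shock in the entropy method.

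Lemma 3.1 is a linearized form of the $a$-contraction property of extremal inviscid shocks [KV1]. Lemma 7.1 follows the viscous $a$-contraction method [KV2, KVW], with a weight of the type used in [ZZ]. Inequality (5.3) is a Glimm-type interaction estimate, as in [BB].

A strong solution has $z\in C([0,T];H^1)$, $z_2,z_3\in L^2(0,T;H^2)$ and $\inf v,\inf\theta>0$. We use the standard local theory [KVW, Proposition 3.1]: such a solution exists, is unique, and continues as long as $\|z\|_{H^1}$, $1/v$ and $1/\theta$ stay bounded. The equation for $X$ in (1.2) is Lipschitz in $X$, so $X\in C^1$.

## 2. The perturbation equation and its energy

In Sections 2–6 we also allow the **constant profile** $\bar q\equiv q_+=q_-$, with any $\sigma>c_+$ and with $\varpi=0$. We prove Theorem 2 for it too, and use this in Section 7. Primes denote $x$-derivatives and $D$ denotes the derivative in $U$. For $Y\in\mathbb R^3$ we put $Y_w=(Y_2,Y_3)$.

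### 2.1. Structure

Write (1.1) as $U_t+f(U)_x=(B(U)U_x)_x$, with $f=(-u,p,pu)$. The first row and column of $B$ vanish.

The entropy $\eta=-R\log v-c_v\log\theta$ satisfies $D\eta\,Df=0$. Its Hessian $\mathsf H=D^2\eta$ is positive definite and block diagonal for the splitting $(Y_1,Y_w)$. The matrices $\mathsf HB$ and $\Sigma=\mathsf H(Df-\sigma)$ are symmetric, and $Y\cdot\mathsf HBY\ge c|Y_w|^2$.

The eigenvalues of $Df(U_\pm)$ are $-c_\pm,0,c_\pm$. Its eigenvectors are $\mathsf H$-orthogonal and have nonzero $w$-part. Hence $B_\pm=B(U_\pm)$ has positive diagonal entries in this eigenbasis.

With $\bar B=B(\bar U)$,
$$
LY=(\bar BY'-AY)',\qquad AY=(Df(\bar U)-\sigma)Y-(DB(\bar U)Y)\bar U'.
$$
The limits $A_\pm=Df(U_\pm)-\sigma$ are invertible.

The first row of $B_\pm Y'=A_\pm Y$ is $\sigma Y_1+Y_2=0$, and the other rows reduce to $Y_w'=\mathsf K_\pm Y_w$. The matrices $\mathsf K_\pm$ have no eigenvalue on the imaginary axis. Indeed, suppose $i\xi B_\pm r=A_\pm r$ with real $\xi\ne0$. Pairing with $\mathsf Hr$ and taking imaginary parts gives $r_w=0$, and then $r=0$. So the profile and its derivatives converge exponentially at $\pm\infty$. Also $\det\mathsf K_\pm$ has the sign of $\sigma^2-c_\pm^2$, so $\mathsf K_-$ is a saddle for a shock.

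Put
$$
\ell(Y)=\int\varpi\cdot Dq(\bar U)Y,\qquad \mathcal LY=LY+\ell(Y)\bar U'.
$$
For a shock, $L\bar U'=0$ and $\ell(\bar U')<0$. Therefore $L$ and $\mathcal L$ have the same eigenvalues in $\{\operatorname{Re}\lambda\ge0\}\setminus\{0\}$: eigenfunctions correspond under $Y\mapsto Y+\ell(Y)(\lambda-\ell(\bar U'))^{-1}\bar U'$.

The constant profile satisfies (S). Pairing $LY=\lambda Y$ with $\mathsf HY$ gives $Y_w=0$, and the second row then gives $Y_1=0$.

### 2.2. Weights and norms

We use positive weights $a,\omega$ such that
$$
C^{-1}\le a\le C,\qquad |\bar U'|+|\bar U''|+|a'|\le C\omega^2,\qquad \|\omega\|_\infty+\|\omega\|+\|\varpi\|_{L^1}+\|\omega\|\,\|\varpi/\omega\|\le C. \tag{2.1}
$$
In the rest of this section, constants depend only on the gas, on the constant in (2.1), and on compact sets containing $\sigma>0$ and the range of the profile. Define $\mathcal X=H^1\times L^2\times L^2$ and
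$$
m(Y)=\|\omega Y\|,\qquad \|Y\|_{\mathcal H}^2=m(Y)^2+\|Y'\|^2,\qquad \|Y\|_{\mathcal D}^2=\|Y\|_{\mathcal H}^2+\|Y_w''\|^2 .
$$
Elements of the Hilbert space $\mathcal D$ need not decay at infinity. We have $\|\mathcal LY\|\le C\|Y\|_{\mathcal D}$ and $\|Y\|_{\mathcal H}\le CS(Y)$.

Let $Z=U-\bar U$ in the frame (1.2). When $S(z)$ is small, $Z$ and $z$ have comparable $H^1$, $\mathcal H$ and $S$ norms.

### 2.3. A change of time

While $S(Z)$ is small we use the time $s=t+X(t)/\sigma$. This makes the transport speed in the mass equation constant and avoids a loss of derivatives. Put $\vartheta=dt/ds=\sigma/(\sigma+X')$ and $d=\sigma(1-\vartheta)$. Then
$$
Z_s=\sigma Z'+\vartheta\mathcal F'+d\,\bar U',\qquad \mathcal F=B(U)U'-\bar B\bar U'-f(U)+f(\bar U). \tag{2.2}
$$
The linear part of $\mathcal F$ is $\mathcal F_0=\bar BZ'-AZ-\sigma Z$. Thus
$$
Z_s=\mathcal LZ+g,\qquad g=(\vartheta\mathcal F-\mathcal F_0)'+(d-\ell(Z))\bar U'. \tag{2.3}
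$$
We have $|\vartheta-1|\le CS(Z)$ and $|d-\ell(Z)|\le CS(Z)\int|\varpi||Z|$. The first component of $\mathcal F-\mathcal F_0$ vanishes, and
$$
|(\mathcal F-\mathcal F_0)'|\le C\big(|Z||Z'|+|Z||Z_w''|+|Z'||Z_w'|+\omega^2|Z|^2\big).
$$
Since $\|Z_w'\|_\infty\le C\|Z\|_{\mathcal D}$, it follows that
$$
\|g\|_{\mathcal X}\le CS(Z)\|Z\|_{\mathcal D}. \tag{2.4}
$$

### 2.4. Energy forms

Let $\bar\mu=\mu/V$. With coefficients evaluated at $\bar U$, define symmetric bilinear forms by
$$
\mathcal E_0(Y,Y)=\int aY\cdot\mathsf HY,\qquad \mathcal E_1(Y,Y)=\int\big(|(\bar\mu Y_1)'|^2-2Y_2(\bar\mu Y_1)'\big),\qquad \mathcal E_2(Y,Y)=\int Y_w'\cdot\mathsf H_{ww}Y_w'.
$$
After integration by parts, $\mathcal E_j(Y,g)$ is defined for $g\in\mathcal X$, and
$$
|\mathcal E_1(Y,g)|+|\mathcal E_2(Y,g)|\le C\|Y\|_{\mathcal D}\|g\|_{\mathcal X}. \tag{2.5}
$$

For $Y\in H^2$ put $\mathfrak D_j(Y)=-\mathcal E_j(Y,\mathcal LY)$. Integration by parts and the symmetry of $\Sigma$ give
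$$
\begin{aligned}
\mathfrak D_0(Y)={}&\int aY'\cdot\mathsf HBY'-\frac12\int a'Y\cdot\Sigma Y\\
&+\frac12\int a\big(Y\cdot\mathsf HD^2f[\bar U',Y]-D^3\eta[\bar U',Y,(Df-\sigma)Y]\big)\\
&-\ell(Y)\int aY\cdot\mathsf H\bar U'+O\Big(\int\omega^2|Y||Y_w'|+\omega^4|Y|^2\Big).
\end{aligned} \tag{2.6}
$$
Since $\bar u'=-\sigma V'$, we have $(\bar\mu(LY)_1)'-(LY)_2=\sigma(\bar\mu Y_1)''-\sigma Y_2'+(Dp\,Y)'$. Hence
$$
\mathcal E_1(Y,LY)=\int(\bar\mu Y_1)'\big((Dp\,Y)'-\sigma Y_2'\big)+\int\bar\mu Y_2'(\sigma Y_1'+Y_2'),
$$
where $\partial_vp<0$. Finally, $\mathfrak D_2(Y)=\int(\mathsf H_{ww}Y_w')'\cdot(\mathcal LY)_w$.

These formulas extend each $\mathfrak D_j$ to a bounded quadratic form on $\mathcal D$, with
$$
\begin{gathered}
\mathfrak D_0\ge c\|Y_w'\|^2-Cm(Y)^2,\qquad \mathfrak D_1\ge c\|Y_1'\|^2-C\|Y_w'\|^2-Cm(Y)^2,\\
\mathfrak D_2\ge c\|Y_w''\|^2-C\|Y\|_{\mathcal H}^2 .
\end{gathered} \tag{2.7}
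$$
Choose $0<\epsilon_2\ll\epsilon_1\ll1$, and put $\mathcal E=\mathcal E_0+\epsilon_1\mathcal E_1+\epsilon_2\mathcal E_2$ and $\mathfrak D=\mathfrak D_0+\epsilon_1\mathfrak D_1+\epsilon_2\mathfrak D_2$. Then $\mathcal E$ is an equivalent inner product on $H^1$, and for some $\Lambda>0$,
$$
\mathfrak D(Y)\ge c\|Y\|_{\mathcal D}^2-\Lambda m(Y)^2. \tag{2.8}
$$

**Lemma 2.1.** *Let $\eta(U|\bar U)=\eta(U)-\eta(\bar U)-D\eta(\bar U)Z$ and*
$$\mathfrak E=2\int a\,\eta(U|\bar U)+\epsilon_1\mathcal E_1(Z,Z)+\epsilon_2\mathcal E_2(Z,Z).$$
*While $S(Z)$ is small, $\mathfrak E$ is comparable to $\|Z\|_{H^1}^2$, and*
$$
\frac{d\mathfrak E}{ds}+2\mathfrak D(Z)\le CS(Z)\|Z\|_{\mathcal D}^2. \tag{2.9}
$$

*Proof.* The first claim holds because $\mathfrak E=\mathcal E(Z,Z)+O(S(Z)\|Z\|^2)$. The terms with $\mathcal E_1$ and $\mathcal E_2$ are handled by (2.3)–(2.5).

Put $\Delta=D\eta(U)-D\eta(\bar U)$ and
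$$Q(\bar U,Z)=\sigma\eta(U|\bar U)+\vartheta D\eta(\bar U)(f(U)-f(\bar U)).$$
Since $D\eta\,Df=0$, the function $Q$ vanishes to second order at $Z=0$, and $\partial_ZQ=\Delta(\sigma-\vartheta Df(U))$. So (2.2) gives
$$
\begin{aligned}
\frac d{ds}\int a\,\eta(U|\bar U)={}&-\int\big(a'Q+a\,\partial_{\bar U}Q\,\bar U'\big)-\vartheta\int a\Delta\,(Df(U)-Df(\bar U))\bar U'\\
&-\vartheta\int(a\Delta)'\big(B(U)U'-\bar B\bar U'\big)+d\int a\Delta\,\bar U'.
\end{aligned}
$$
The first three integrands are quadratic forms in $(Z',\omega Z)$ whose coefficients are Lipschitz in $(Z,\vartheta)$. Freeze these coefficients at $(0,1)$. In the last term, replace $d$ by $\ell(Z)$ and $\Delta$ by $\mathsf H(\bar U)Z$. By (2.1), the total error is $O(S(Z)\|Z\|_{\mathcal H}^2)$. What remains is the quadratic part, $-\mathfrak D_0(Z)$. ∎

## 3. The stationary problem

Let $[U]=U_+-U_-$ and
$$
\mathcal R=\{(Y_-,Y_+)\in\mathbb R^3\times\mathbb R^3:\ A_+Y_+-A_-Y_-\in\mathbb R[U]\}.
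$$
In the eigenbases of $A_\pm$, the *incoming* components are those of $Y_+$ with negative eigenvalue and those of $Y_-$ with positive eigenvalue. Denote them by $Y^{\rm in}$.

**Lemma 3.1.** *For every amplitude there are $a_\pm>0$ such that the form*
$$a_-Y_-\cdot\Sigma_-Y_--a_+Y_+\cdot\Sigma_+Y_+$$
*is positive definite on $\mathcal R$. Consequently $|Y_-|+|Y_+|\le C|Y^{\rm in}|$ on $\mathcal R$.*

*Proof.* The form is at most $C|Y^{\rm in}|^2$, so the second claim follows from the first.

The matrix $-\Sigma_+$ is positive definite because $\sigma>c_+$. We can therefore take $a_-=1$ and $a_+$ large, provided that $Y_-\cdot\Sigma_-Y_-$ is positive definite on $\mathcal R\cap\{Y_+=0\}$. For the constant profile this subspace is trivial. For a shock we must show that $Y\cdot\Sigma_-Y>0$ when $A_-Y=[U]/\delta$.

Drop the subscript $-$, and let dots denote variations in the direction $Y$. With $c_p=c_v+R$,
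$$
\theta\,Y\cdot\Sigma Y=2\dot p\dot u-\sigma\Big(\dot u^2+\frac{\dot p^2}{c_-^2}+\frac{\theta\dot\eta^2}{c_p}\Big),\qquad \dot v=-\frac{\dot p}{c_-^2}-\frac{v\dot\eta}{c_p}.
$$
The Rankine–Hugoniot relations give
$$[u]=-\sigma\delta,\qquad p-p_+=\sigma^2\delta,\qquad [E]-u[u]=-p_+\delta,\qquad c_v(\theta-\theta_+)=\tfrac12(p+p_+)\delta.$$
The last one implies $\delta/v<2/(\gamma-1)$. The equation $A_-Y=[U]/\delta$ becomes
$$
-\sigma\dot v-\dot u=1,\qquad \dot u-\dot p/\sigma=1,\qquad \theta\dot\eta=\sigma\delta .
$$
Put
$$\tau=\frac{\sigma^2\delta v}{c_p\theta}=\frac{\gamma-1}\gamma\Big(1-\frac{p_+}p\Big).$$
Then $\tau<(\gamma-1)(1-\tau)$, so $\tau\delta/v<2(1-\tau)$. Solving the three equations gives $\dot p=-\sigma(2-\tau)/(1-\sigma^2/c_-^2)$. Therefore
$$
\frac\theta\sigma Y\cdot\Sigma Y=\frac{(2-\tau)^2}{1-\sigma^2/c_-^2}-1-\frac{\tau\delta}v>(2-\tau)^2-1-2(1-\tau)=(1-\tau)^2>0.\qquad∎
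$$

Until the end of Section 6 the profile is fixed, and constants may depend on it. Take $a$ smooth and positive, with $a=a_\pm$ for $\pm x\ge1$. Take $\omega=e^{-\alpha|x|}$, with $\alpha>0$ so small that $\varpi$ and the derivatives of $\bar U$ are $O(\omega^2)$. Then (2.1) holds.

Since $|Y(x)|\le C(1+|x|)^{1/2}\|Y\|_{\mathcal H}$, the maps $Y\mapsto\omega Y$ and $Y\mapsto\omega Y_w'$ are compact from $\mathcal D$ to $L^2$.

Define the normalized fluxes
$$
\Pi^\pm Y=A_\pm^{-1}\big(AY-\bar BY'-\ell(Y)(\bar U-U_\pm)\big).
$$
They satisfy
$$
(\Pi^\pm Y)'=-A_\pm^{-1}\mathcal LY,\qquad (\Pi^-Y(x),\Pi^+Y(x))\in\mathcal R, \tag{3.1}
$$
$$
\Pi^\pm Y=Y-A_\pm^{-1}B_\pm Y'+O(\omega^2)Y+O(\omega^2)Y_w'+O(\omega^2)\ell(Y)\qquad(\pm x>-1). \tag{3.2}
$$
The coefficients written $O(\omega^2)$ are smooth, and their derivatives are also $O(\omega^2)$.

**Lemma 3.2.** *For all $Y\in\mathcal D$,*
$$
\mathfrak D(Y)\ge c\|Y\|_{\mathcal D}^2-Cm(\mathcal LY)^2, \tag{3.3}
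$$
$$
\|Y\|_{\mathcal D}\le C\big(\|\mathcal LY\|+|\Pi^-Y(0)|+|\Pi^+Y(0)|\big). \tag{3.4}
$$

*Proof. The kernel.* Let $Y\in\mathcal D$ and $\mathcal LY=0$. By (3.1), the $\Pi^\pm Y$ are constants $Y_\pm$, with $(Y_-,Y_+)\in\mathcal R$. Since $Y_w'\in H^1$, (3.2) shows that $Y(x)\to Y_\pm$ as $x\to\pm\infty$.

We claim that $Y_-=Y_+=0$ forces $Y=0$. In that case $\ell(Y)=0$ and $\bar BY'=AY$. For a shock, the solutions of this equation that vanish at $-\infty$ are multiples of $\bar U'$, because $\mathsf K_-$ is a saddle. As $\ell(\bar U')\ne0$, we get $Y=0$. For the constant profile, use that $\mathsf K_+$ has no imaginary eigenvalue.

Next let $Y$ be any element of the kernel. Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $\chi_nY\in H^2$, $\chi_nY\to Y$ in $\mathcal D$, and $\|\chi_nY\|=O(n^{1/2})$. Moreover,
$$\mathcal L(\chi_nY)=-\chi_n'AY+O(n^{-1})\quad\text{in }\mathcal X.$$
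By (2.5), $\mathfrak D_1(Y)=\mathfrak D_2(Y)=0$. Hence
$$
\mathfrak D(Y)=\lim_{n\to\infty}\int a\chi_n\chi_n'\,Y\cdot\mathsf HAY=\tfrac12\big(a_-Y_-\cdot\Sigma_-Y_--a_+Y_+\cdot\Sigma_+Y_+\big).
$$
By Lemma 3.1 and the claim, $\mathfrak D$ is positive definite on the kernel.

*Proof of (3.3).* If it fails, there are $Y_n$ with $\|Y_n\|_{\mathcal D}=1$ and $\mathfrak D(Y_n)+n\,m(\mathcal LY_n)^2\le1/n$. A weak subsequential limit $Y$ lies in the kernel. By (2.8) and compactness, $\mathfrak D$ is weakly lower semicontinuous. Thus $\mathfrak D(Y)\le0$, so $Y=0$. Then $m(Y_n)\to0$, which contradicts (2.8).

*Proof of (3.4).* Use the first row of $\mathcal LY$ to eliminate $Y_1'$ from the other two. On $\pm x>0$ this gives
$$
|Y_w''-\mathsf K_\pm Y_w'|\le C|\mathcal LY|+C\omega^2\big(|Y|+|Y_w'|+|\ell(Y)|\big).
$$
By the Fourier transform, $\|G\|_{H^1}\le C\|G'-\mathsf K_\pm G\|$ for $G\in H^1(\mathbb R)$. Apply this to cutoffs of $Y_w'$ to the two half-lines. We obtain
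$$\|Y\|_{\mathcal D}\le C\big(\|\mathcal LY\|+m(Y)+m(Y_w')\big).$$
The last two terms are compact. By the claim, the bounded map $Y\mapsto(\mathcal LY,\Pi^-Y(0),\Pi^+Y(0))$ is injective. The same weak-limit argument gives (3.4). ∎

## 4. The linear evolution

Assume (S). For $Y(0)\in H^1$ and $g\in L^2(0,T;\mathcal X)$, the equation $Y_s=\mathcal LY+g$ has a unique solution in $C([0,T];H^1)\cap L^2(0,T;\mathcal D)$, with at most exponential growth in $T$. This follows by iterating the transport estimate for $Y_1$ and the parabolic estimate for $Y_w$ on short intervals. Approximation by smooth data gives
$$
\tfrac12\tfrac d{ds}\mathcal E(Y,Y)+\mathfrak D(Y)=\mathcal E(Y,g). \tag{4.1}
$$
The same identity holds for each $\mathcal E_j$, as used in Lemma 2.1. Define a Hilbert norm on sources by
$$
\|g\|_*^2=\|g\|_{\mathcal X}^2+\sup\{|\mathcal E(Y,g)|^2:\ Y\in H^1\cap\mathcal D,\ \|Y\|_{\mathcal D}\le1\}.
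$$
By (2.5) and an integration by parts in $\mathcal E_0$,
$$
\|g\|_*\le C\big(\|g\|_{\mathcal X}+\|G_1\|+\|G_2\|\big)\qquad\text{if }g=G_1'+\omega G_2. \tag{4.2}
$$

**Proposition 4.1.** *With $C$ independent of $T$,*
$$
\sup_{[0,T]}\|Y\|_{H^1}^2+\int_0^T\|Y\|_{\mathcal D}^2\,ds\le C\|Y(0)\|_{H^1}^2+C\int_0^T\|g\|_*^2\,ds.
$$

*Proof. The resolvent.* Extend the forms to Hermitian forms. Let $\operatorname{Re}\lambda>0$, $Y\in H^2$ and $(\lambda-\mathcal L)Y=g$. Then
$$\operatorname{Re}\lambda\;\mathcal E(Y,Y)+\mathfrak D(Y)=\operatorname{Re}\mathcal E(Y,g).$$
With (2.8) and the first row of the equation, this gives $\|Y\|_{H^2}\le C_\lambda(\|g\|_{\mathcal X}+m(Y))$. So $\lambda-\mathcal L:H^2\to\mathcal X$ is semi-Fredholm. It is injective by (S). For large real $\lambda$ it is onto, by taking Laplace transforms of solutions of the evolution equation. Since the index is constant, it is invertible for all $\operatorname{Re}\lambda>0$.

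We claim that
$$
\|(\lambda-\mathcal L)^{-1}g\|_{\mathcal D}\le C\|g\|_*\qquad\text{uniformly for }\operatorname{Re}\lambda>0. \tag{4.3}
$$
Otherwise there are $\lambda_n,Y_n,g_n$ with $\|Y_n\|_{\mathcal D}=1$ and $\|g_n\|_*\to0$. Then $\limsup\mathfrak D(Y_n)\le0$. By (2.8) and (3.3), both $m(Y_n)$ and $m(\mathcal LY_n)$ stay away from zero.

Also $\lambda_nY_n=\mathcal LY_n+g_n$ is bounded in $L^2$. Thus $|\lambda_n|$ is bounded above and away from zero, and $Y_n$ is bounded in $L^2$. A weak subsequential limit is a nonzero eigenfunction of $\mathcal L$ with $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$. It lies in $H^2$ by the first row. This contradicts (S).

*The evolution.* If $Y(0)=0$, extend $g$ by zero. Then (4.3) and the Paley–Wiener theorem bound $\int\|Y\|_{\mathcal D}^2$.

For general data define $\mathcal T:H^1\to H^1$ by $\mathcal E(\tilde Y,\mathcal TY)=\Lambda\int\omega^2\tilde Y\cdot Y$ for all $\tilde Y\in H^1$. Then $\|\mathcal TY\|_*\le Cm(Y)$. Let $Y^1$ solve
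$$Y^1_s=\mathcal LY^1-\mathcal TY^1+g,\qquad Y^1(0)=Y(0).$$
By (4.1) and (2.8), $Y^1$ satisfies the required estimate. The difference $Y-Y^1$ has zero data and source $\mathcal TY^1$. This bounds $\int\|Y\|_{\mathcal D}^2$, and (4.1) then bounds the supremum. ∎

Let $J$ be convolution in $x$ with a smooth probability density supported in $(-1,1)$. The next estimate does not involve the $L^2$ norm of the data.

**Corollary 4.2.** *Let $Z_s=\mathcal LZ+g$ on $[0,T]$. Put $K=\|Z(0)\|_{\mathcal H}+\|g\|_{L^2\mathcal X}$ and $y^\pm=J\Pi^\pm Z$. Then*
$$
\|m(\mathcal LZ)\|_{L^2(0,T)}+\|y^\pm_x\|_{L^\infty H^1}+\|y^\pm_{xx}\|_{L^2L^2}\le CK, \tag{4.4}
$$
$$
\|Z(s)\|_{\mathcal H}\le C\big(K+|y^-(s,0)|+|y^+(s,0)|\big). \tag{4.5}
$$

*Proof.* Define $W$ by $W_s+W=Z$, $W(0)=JZ(0)$. Put $F=Z-W=W_s$ and $\varrho=F-\mathcal LW$. Then
$$
\varrho_s+\varrho=g,\qquad F_s-\mathcal LF=\varrho_s,\qquad \|F(0)\|_{H^1}+\|\varrho(0)\|_{\mathcal X}\le C\|Z(0)\|_{\mathcal H}.
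$$
So $\varrho$ is bounded by $CK$ in $L^\infty\mathcal X\cap L^2\mathcal X$, and $\varrho_s$ is bounded by $CK$ in $L^2\mathcal X$.

The function $F-J\varrho$ solves the linear equation with source $(1-J)\varrho_s+\mathcal LJ\varrho$. The operator $1-J$ is $\partial_x$ composed with convolution by an integrable function. Thus (4.2) and Proposition 4.1 give
$$
\|F\|_{L^\infty H^1}+\|F\|_{L^2\mathcal D}\le CK.
$$
Now $\mathcal LZ=F-\varrho+\mathcal LF$, $\;y^\pm_x=-A_\pm^{-1}J\mathcal LZ$ and $\|J\mathcal LF\|_{H^1}\le C\|F\|_{H^1}$. These give (4.4).

Next, $\|\mathcal LW\|=\|F-\varrho\|\le CK$. By (3.1), $|\Pi^\pm W-J\Pi^\pm W|\le CK$. Also $|J\Pi^\pm F|\le CK$. Hence $|\Pi^\pm W-y^\pm|\le CK$ at $x=0$. Apply (3.4) to $W$ to obtain (4.5). ∎

**Corollary 4.3.** *There is $S_0>0$ such that a solution of (1.1) with $S(Z)\le S_0$ on $[0,T]$ satisfies*
$$
\sup_{[0,T]}\|Z\|_{H^1}^2+\int_0^T\|Z\|_{\mathcal D}^2\le C\|Z(0)\|_{H^1}^2. \tag{4.6}
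$$

*Proof.* By (2.9) and (3.3), $\frac{d}{ds}\mathfrak E+c\|Z\|_{\mathcal D}^2\le Cm(\mathcal LZ)^2$. By (4.4) and (2.4), the time integral of the right side is at most $C\|Z(0)\|_{H^1}^2+CS_0^2\int\|Z\|_{\mathcal D}^2$. Absorb the last term. The measures $ds$ and $dt$ are comparable. ∎

## 5. An estimate on the half-line

Let $\mathfrak A(y)$ be a smooth matrix function near $y=0$, with $\mathfrak A(0)=\operatorname{diag}(\lambda_j)$. Assume that the $\lambda_j$ are real, distinct and different from $\sigma$. Let $\mathfrak B$ be a constant matrix with positive diagonal entries. On $I\times\mathbb R_+$, with $I=[t_0,t_1]$, consider
$$
y_t+(\mathfrak A(y)-b(t))y_x=\mathfrak By_{xx}+G_x+h. \tag{5.1}
$$
We assume that $b$ is continuous and that $y,y_t,G,h\in L^2(I;H^n(\mathbb R_+))$ for all $n$. Suppose that $M\ge1$ and
$$
\begin{aligned}
&\|y\|_{L^\infty L^2}\le M,\qquad \|y\|_{L^\infty L^\infty}+\|b-\sigma\|_\infty\le\varepsilon,\\
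&\|y_x\|_{L^2H^1}+\|\omega y\|_{L^2L^2}+\|G\|_{L^2H^1}+\|h/\omega\|_{L^2L^2}\le\beta,\\
&\|y(t_0)\|_\infty+\varepsilon\beta+\|y_x\|_{L^\infty H^1}+\|y_{xx}\|_{L^2L^2}+\|G\|_{L^2H^1}+\|h/\omega\|_{L^2L^2}\le K.
\end{aligned} \tag{5.2}
$$

**Proposition 5.1.** *There are $c,C>0$, depending only on $\mathfrak A,\mathfrak B,\sigma,\alpha$, such that the following hold if $\varepsilon+\beta\le c$.*

**(a)** *If $\Psi$ is smooth, $\Psi(0)=\Psi'(0)=0$ and $|\Psi''|\le2$, then*
$$\int\Psi(y_j(t_1))\,dx\le\int\Psi(y_j(t_0))\,dx+CM^2\beta .$$

**(b)** *On $I\times\mathbb R_+$,*
$$
|y_i|\le C(MK+\varepsilon^2)+\begin{cases}0,&\lambda_i<\sigma,\\ \sup_I|y_i(\cdot,0)|,&\lambda_i>\sigma.\end{cases}
$$

*Proof.* **Step 1: an interaction inequality.** Suppose that $\partial_t\rho_n+\partial_x\mathcal J_n=\mathcal S_n$ for $n=1,2$, with decay as $x\to\infty$. Put $m_n=\|\rho_n\|_{L^\infty L^1}+\|\mathcal S_n\|_{L^1L^1}$ and $\Phi=\int_0^x\rho_1$. Then
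$$
\frac d{dt}\int\Phi\rho_2=\int(\rho_1\mathcal J_2-\mathcal J_1\rho_2)+\int\Big(\mathcal J_1|_{x=0}+\int_0^x\mathcal S_1\Big)\rho_2+\int\Phi\,\mathcal S_2 .
$$
Therefore
$$
\Big|\iint(\mathcal J_1\rho_2-\rho_1\mathcal J_2)\Big|\le2\big(m_1+\|\mathcal J_1(\cdot,0)\|_{L^1}\big)m_2. \tag{5.3}
$$

**Step 2: proof of (a).** By Taylor's formula, there are constants $e_{jl}$ such that
$$
[(\mathfrak A(y)-\mathfrak A(0))y_x]_j=\sum_le_{jl}\,y_jy_{l,x}+O\Big(\Big(\sum_{l\ne j}|y_l|+|y|^2\Big)|y_x|\Big).
$$
Multiply the $j$-th equation of (5.1) by $\Psi'(y_j)$. The term $\Psi'y_jy_{j,x}$ is the derivative of a function of size $O(|y_j|^3)$. For $l\ne j$, write
$$\Psi'y_jy_{l,x}=(\Psi'y_jy_l)_x-(\Psi''y_j+\Psi')y_ly_{j,x}.$$
Treat the terms with $\mathfrak B$ and $G$ by the product rule as well. We obtain $\partial_t\Psi(y_j)+\partial_x\mathcal J^j=\mathcal S^j$, where
$$
\begin{aligned}
\mathcal J^j&=(\lambda_j-b)\Psi(y_j)+O\big(\varepsilon y_j^2+|y_j|(|y_x|+|G|)\big),\\
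|\mathcal S^j|&\le C|y_x|\Big(|y_x|+|G|+\sum_{l\ne j}|y_jy_l|+|y|^3\Big)+C|y||h| .
\end{aligned} \tag{5.4}
$$
Let $\mathcal I=\sum_{j\ne l}\|y_jy_l\|_{L^2L^2}$, which is finite. Since $\|y\|_\infty^2\le2M\|y_x\|$, (5.2) and the trace inequality give
$$
\|\mathcal S^j\|_{L^1L^1}+\|\mathcal J^j(\cdot,0)\|_{L^1}\le C\beta(M^2+\mathcal I). \tag{5.5}
$$
Apply (5.3) to $y_j^2$ and $y_l^2$ with $j\neq l$. Since $\lambda_j\ne\lambda_l$, we get
$$
\mathcal I^2\le C(M^2+\beta\mathcal I)^2+C\varepsilon(\mathcal I^2+\beta\mathcal I).
$$
Thus $\mathcal I\le CM^2$. Now (5.5) gives (a).

**Step 3: a normal form.** Fix $i$ and put $\nu=\mathfrak B_{ii}$. Define
$$
\zeta(y)=y_i+\sum_{j\ne i}\frac{\partial_i\mathfrak A_{ij}(0)}{\lambda_i-\lambda_j}\,y_iy_j,\qquad \lambda(y)=\frac{[D\zeta(y)\mathfrak A(y)]_i}{\partial_i\zeta(y)},\qquad \Gamma(y)=D\zeta(y)\big(\mathfrak A(y)-\lambda(y)\big).
$$
Then $\lambda(0)=\lambda_i$ and $\Gamma_i\equiv0$. For $j\ne i$ we have $\Gamma_j(0)=\partial_i\Gamma_j(0)=0$, so
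$$
|\Gamma_j(y)|\le C\Big(\sum_{l\ne i}|y_l|+|y|^2\Big). \tag{5.6}
$$
Differentiating (5.1) gives
$$
\big(\partial_t+(\lambda_j-b)\partial_x\big)y_{j,x}=\partial_xP_j,\qquad P=(\mathfrak A(0)-\mathfrak A(y))y_x+\mathfrak By_{xx}+G_x+h, \tag{5.7}
$$
and $\|P\|_{L^2L^2}\le CK$.

Let $\mathfrak a=\lambda(y)-b$ and $\mathcal P=\partial_t+\mathfrak a\partial_x-\nu\partial_x^2$. Then
$$
\begin{aligned}
\mathcal P\zeta(y)&=-\Gamma(y)y_x+D\zeta(y)(\mathfrak By_{xx}+G_x+h)-\nu\,\zeta(y)_{xx},\\
\mathcal Py_{j,x}&=(\lambda(y)-\lambda_j)y_{j,xx}+(P_j-\nu y_{j,xx})_x .
\end{aligned}
$$
The linear terms $\mathfrak B_{ij}y_{j,xx}$ with $j\ne i$ cancel in $\mathcal P\phi$, where
$$
\phi=\zeta(y)+\sum_{j\ne i}\frac{\mathfrak B_{ij}}{\lambda_j-\lambda_i}\,y_{j,x}.
$$
Write each term $O(y)y_{xx}$ as $(O(y)y_x)_x+O(|y_x|^2)$. Write $D\zeta\,G_x$ as $(D\zeta\,G)_x+O(|y_x||G|)$. This yields
$$
\mathcal P\phi=-\sum_{j\ne i}\Gamma_j(y)y_{j,x}+G^*_x+O\big(|h|+|y_x|^2+|y_x||G|\big),\qquad \|G^*\|_{L^2L^2}\le CK. \tag{5.8}
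$$
Also $|\phi-y_i|\le C(K+\varepsilon^2)$.

**Step 4: the adjoint kernel.** Fix $t_*\in I$ and $x_*\ge0$. Let $k(t_*)$ be the translate by $x_*$ of a fixed smooth probability density supported in $(0,1)$. Solve backward on $[t_0,t_*]$:
$$
k_t+(\mathfrak ak)_x+\nu k_{xx}=0,\qquad k(t,0)=0 .
$$
By the maximum principle, $k\ge0$ and $k_x(t,0)\ge0$. From now on time integrals are over $[t_0,t_*]$. For bounded regular $\psi$,
$$
\int k\psi\,\Big|_{t_*}=\int k\psi\,\Big|_{t_0}+\int\nu k_x\psi\,\Big|_{x=0}dt+\iint k\,\mathcal P\psi . \tag{5.9}
$$
Taking $\psi=1$, also on subintervals, gives $\int k(t)\le1$ and $\pi_*:=\int\nu k_x(t,0)\,dt\le1$.

Next take $\psi=e^{-\varsigma x}$, with a small fixed $\varsigma\in(0,2\alpha]$. Since $\mathfrak a=\lambda_i-\sigma+O(\varepsilon)$, the function $\mathcal P\psi=-\varsigma(\mathfrak a+\nu\varsigma)\psi$ has the sign of $\sigma-\lambda_i$ and modulus at least $c\psi$. Hence
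$$
\iint k\omega^2\le C,\qquad\text{and}\qquad \pi_*\le e^{-\varsigma x_*}\ \text{ if }\lambda_i<\sigma. \tag{5.10}
$$

The Gagliardo–Nirenberg inequality $\|k\|_{L^4}^2\le C\|k\|_{L^1}\|k_x\|$ gives
$$
-\tfrac12\tfrac d{dt}\|k\|^2+\nu\|k_x\|^2=\tfrac12\int\mathfrak a_xk^2\le C\|y_x\|\|k_x\|.
$$
So $\|k\|_{L^\infty L^2}+\|k_x\|_{L^2L^2}\le C$. Testing with $k_{xx}$ gives
$$-\tfrac d{dt}\|k_x\|^2\le C\|k_x\|^2+C\|y_x\|_\infty^2\|k\|^2,$$
and the right side has bounded integral. Thus
$$
\|k\|_{L^\infty L^\infty}+\|k_x\|_{L^2L^2}\le C. \tag{5.11}
$$

**Step 5: transversal components.** We show that for $j\ne i$,
$$
\iint ky_j^2\le CM^2,\qquad \iint ky_{j,x}^2\le CK^2. \tag{5.12}
$$
Use (5.3) with $\rho_1=k$ and $\mathcal J_1=\mathfrak ak+\nu k_x$. Here $m_1+\|\mathcal J_1(\cdot,0)\|_{L^1}\le2$. Take $\rho_2=\psi^2$, with $\psi=y_j$ or $\psi=y_{j,x}$.

In the first case (5.4) applies, and $m_2\le CM^2$. In the second case, (5.7) gives $\mathcal J_2=(\lambda_j-b)\psi^2-2\psi P_j$ and $\mathcal S_2=-2\psi_xP_j$, so $m_2\le CK^2$. In both cases $\int k_x\psi^2=-2\int k\psi\psi_x$, and the coefficient of $k\psi^2$ is $\lambda_i-\lambda_j+O(\varepsilon)$. Since $k$ is bounded,
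$$
\iint ky_j^2\le CM^2+C\beta\Big(\iint ky_j^2\Big)^{1/2},\qquad \iint ky_{j,x}^2\le CK^2+CK\Big(\iint ky_{j,x}^2\Big)^{1/2}.
$$
This proves (5.12).

**Step 6: proof of (b).** We integrate each term of (5.8) against $k$.

* By (5.6), (5.12) and $\int\|y\|_\infty^4dt\le4M^2\beta^2$, the first term contributes at most $CMK$.
* By (5.11), $|\iint kG^*_x|=|\iint k_xG^*|\le CK$, and $\iint k|y_x||G|\le C\beta K$.
* By (5.10) and (5.11), $\iint k|h|\le C(\iint k\omega^2)^{1/2}\|h/\omega\|_{L^2L^2}\le CK$.
* Finally, $\iint k|y_x|^2\le\int\|y_x\|_\infty^2dt\le2\int\|y_x\|\|y_{xx}\|dt\le2\beta K$.

Take $\psi=\phi$ in (5.9). Since $|y_i(t_*,x_*)-\int k(t_*)y_i(t_*)|\le\|y_x(t_*)\|\le K$, we get
$$
|y_i(t_*,x_*)|\le\pi_*\sup_I|y_i(\cdot,0)|+C(MK+\varepsilon^2). \tag{5.13}
$$
This is (b) when $\lambda_i>\sigma$.

If $\lambda_i<\sigma$, take $x_*=1$. Then $\pi_*\le e^{-\varsigma}<1$ and $|y_i(t_*,0)|\le|y_i(t_*,1)|+K$. So $\sup_I|y_i(\cdot,0)|\le C(MK+\varepsilon^2)$. Inserting this in (5.13) completes the proof. ∎

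## 6. Proof of Theorem 2

Suppose that $S(Z)\le S_0$ on $[0,T]$. We may decrease $S_0$, but it and the constants $C$ will not depend on $M$. By (4.6),
$$\sup\|Z\|_{H^1}\le CM,\qquad \int_0^T\|Z\|_{\mathcal D}^2\le CM^2.$$

**Step 1: the equation for $y^\pm=J\Pi^\pm Z$.** Fix a side and write $y=y^\pm$. By (3.2),
$$
\|y-Z\|_{H^1(\mathbb R_\pm)}\le C\|Z\|_{\mathcal H}. \tag{6.1}
$$
In particular, $|y|\le CS(Z)$ on $\mathbb R_\pm$.

Apply (3.2) to $Z_s$, and in the localized terms move the derivative onto the mollifier. This gives
$$
y_s=JZ_s-A_\pm^{-1}B_\pm(JZ_s)_x+\vartheta h,\qquad \|h/\omega\|_{L^2(\mathbb R_\pm)}\le Cm(Z_s)\le C\big(m(\mathcal LZ)+\|g\|\big).
$$
By (3.1), $JZ_s=-A_\pm y_x+Jg$. Also $g=N'$, where
$$N=\vartheta\mathcal F-\mathcal F_0+(d-\ell(Z))(\bar U-U_\pm).$$
Put
$$
N_0(y)=Df(U_\pm)y-\vartheta\big(f(U_\pm+y)-f(U_\pm)\big).
$$
Returning to the time $t$, we obtain (5.1) on $\mathbb R_\pm$, with
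$$
\begin{gathered}
\mathfrak A(y)=Df(U_\pm+y),\qquad b=\sigma+X',\qquad \mathfrak B=A_\pm^{-1}B_\pm A_\pm,\\
\vartheta G=JN-N_0(y)-A_\pm^{-1}B_\pm Jg+(1-\vartheta)\mathfrak By_x .
\end{gathered}
$$
In the eigenbasis of $A_\pm$, the matrix $\mathfrak B$ has the same positive diagonal as $B_\pm$.

We now estimate $G$. On $\pm x>-1$,
$$|N-N_0(Z)|\le CS(Z)\big(|Z'|+\omega^2|Z|+\omega^2m(Z)\big).$$
On the ball of radius $CS(Z)$, the map $N_0$ has Lipschitz constant $O(S(Z))$. By (6.1), each of
$$J(N-N_0(Z)),\qquad (J-1)N_0(Z),\qquad N_0(Z)-N_0(y)$$
is therefore bounded in $L^2(\mathbb R_\pm)$ by $CS(Z)\|Z\|_{\mathcal H}$. For the other terms and for $G_x$, use $(JN)_x=Jg$, (2.4) and $\|y_x\|_{H^1}\le C\|Z\|_{\mathcal D}$. We get
$$
\|G\|_{H^1(\mathbb R_\pm)}\le CS(Z)\|Z\|_{\mathcal D}. \tag{6.2}
$$

**Step 2: intervals of small dissipation.** For $I=[t_0,t_1]\subset[0,T]$, put
$$
S_I=\sup_IS(Z),\qquad \beta_I=\|Z\|_{L^2(I;\mathcal D)},\qquad K_I=S(Z(t_0))+S_I\beta_I .
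$$
By (2.4), (4.4), (6.1) and (6.2), the hypotheses (5.2) hold with $(M,\varepsilon,\beta,K)$ replaced by fixed multiples of $(M,S_I,\beta_I,K_I)$. On $\mathbb R_-$ we first reflect $x$, which changes the signs of $\mathfrak A$, $b$ and $\sigma$.

Let $\beta_I$ be small. Proposition 5.1(b) bounds the incoming components of $y^\pm$ by $C(MK_I+S_I^2)$. By (3.1), $(y^-(t,0),y^+(t,0))\in\mathcal R$. So Lemma 3.1 gives the same bound for all components at $x=0$. Proposition 5.1(b) then gives it for all components on $\mathbb R_\pm$. By (4.5) and (6.1),
$$
S_I\le C(MK_I+S_I^2)\le CM\,S(Z(t_0))+C(M\beta_I+S_0)S_I .
$$
Hence, for small $S_0$ and a small fixed $\beta_0>0$,
$$
S_I\le CM\,S(Z(t_0))\qquad\text{whenever }\beta_I\le\beta_0/M. \tag{6.3}
$$

**Step 3: global existence and the rate.** Any subinterval of $[0,T]$ splits into at most $CM^4$ intervals to which (6.3) applies. Therefore
$$S(Z(t))\le C_MS(Z(\tau))\qquad(0\le\tau\le t\le T).$$
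We have $S(z_0)\le(2M\varepsilon_M)^{1/2}+\varepsilon_M$. Choose $\varepsilon_M$ so that $C_MS(Z(0))\le S_0/2$. By continuity and the local theory, the solution is global and $S(Z)\le S_0$ for all time. Together with (4.6) and $|X'|\le Cm(z)$, this proves (1.7).

For $\tau\le t$, the Sobolev inequality now gives
$$
S(z(t))^4\le C_MS(z(\tau))^4\le C_M\|z(\tau)\|_{H^1}^2\|z_x(\tau)\|^2\le C_M\|z_0\|_{H^1}^2\|z_x(\tau)\|^2 .
$$
Average over $\tau\in[t/2,t]$ and use $|X'|\le C\|z\|_\infty$. This proves (1.8). With (4.6) it gives (1.5), and also $t^{1/4}(S(z)+|X'|)\to0$.

**Step 4: convergence in $L^2$.** For $n\ge1$ let $\Psi_n(r)=n^{-2}(\sqrt{1+n^2r^2}-1)$. Then $0\le\Psi_n''\le1$ and $0\le\Psi_n\le r^2/2$. Moreover, $\Psi_n\to0$ pointwise, and $\Psi_n(r)\ge r^2/3$ for $|r|\le1/n$.

Take $t_0$ so large that $\beta_{[t_0,\infty)}$ is small. Since $y^\pm(t)\to0$ uniformly on $\mathbb R_\pm$, Proposition 5.1(a) gives
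$$
\limsup_{t\to\infty}\|y^\pm_j(t)\|_{L^2(\mathbb R_\pm)}^2\le3\int_{\mathbb R_\pm}\Psi_n(y^\pm_j(t_0))+CM^2\beta_{[t_0,\infty)} .
$$
Let $n\to\infty$, using dominated convergence, and then let $t_0\to\infty$. The left side is therefore zero. By (6.1) and $\|Z\|_{\mathcal H}\le CS(Z)\to0$, we get $\|Z(t)\|\to0$. This proves (1.6) and Theorem 2. ∎

## 7. Proof of Theorem 1

Fix $q_+$ and use the shift (1.3). Until the last two paragraphs of this section, all constants are independent of small $\delta$.

### 7.1. An energy estimate uniform in the strength

**Lemma 7.1.** *There are $S_*,C_*>0$ such that the following holds for all small $\delta$. The shock satisfies (S). If $S(z)\le S_*$ on $[t_0,t_1]$, then*
$$
\|z(t_1)\|_{H^1}^2+\int_{t_0}^{t_1}\|z_x\|^2dt\le C_*^2\|z(t_0)\|_{H^1}^2 .
$$

*Proof.* Let $r$ be the eigenvector of $Df(U_+)$ for $c_+$, with $r_1=1$. At $U_+$, put
$$
h_0=r\cdot\mathsf Hr=\frac{2c_+^2}{\theta_+},\qquad b_0=r\cdot\mathsf HBr>0,\qquad g_0=-r\cdot\mathsf HD^2f[r,r]=\frac{(\gamma+1)c_+}{2v_+}h_0 .
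$$

We use the standard centre-manifold description of weak profiles; see [P] and [KVW, Lemma 2.3]. We have $V'>0$ and $\sigma=c_++O(\delta)$. The profile lies on a curve parametrized by $V$, with uniformly bounded $C^2$ norm and tangent $r+O(\delta)$. In particular $\bar U'=V'(r+O(\delta))$ and $|\bar U''|\le CV'$.

Pair the profile equation $\bar B\bar U'=f(\bar U)-f(U_+)-\sigma(\bar U-U_+)$ with $\mathsf H(U_+)r$. As a function of $V$, the right side vanishes at $v_\pm$ and has second derivative $-g_0+O(\delta)$. Hence
$$
V'=\frac{g_0}{2b_0}(1+O(\delta))(V-v_-)(v_+-V). \tag{7.1}
$$

Take $\omega=\sqrt{V'}$ and $a=1+k_0(V-v_-)$, where $k_0$ is a large constant. Then $\|\omega\|^2=\delta$ and $\omega\le C\delta$. For fixed $k_0$, condition (2.1) holds uniformly for small $\delta$.

Write $Y=\phi r+Y^\perp$, where $r\cdot(\mathsf HB)(U_+)Y^\perp=0$, and put $\bar\phi=\delta^{-1}\int V'\phi$. We use the Legendre–Poincaré inequality [KV2]
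$$\int_0^1|\phi-\bar\phi|^2d\xi\le\frac12\int_0^1\xi(1-\xi)|\phi_\xi|^2d\xi$$
in the variable $\xi=(V-v_-)/\delta$. By (7.1) it gives
$$
b_0\|\phi'\|^2\ge g_0(1-C\delta)\big(m(\phi)^2-\delta\bar\phi^2\big).
$$

Call a term *negligible* if it is bounded by
$$Cm(Y)m(Y^\perp)+o(1)\big(m(Y)^2+\|Y_w'\|^2\big),$$
where $C$ is independent of $k_0$, and $o(1)\to0$ as $\delta\to0$ for fixed $k_0$. The remainder in (2.6) is negligible. Up to negligible terms, the four main terms are estimated as follows.

1. The first is at least $c\|Y_w'\|^2+\frac34b_0\|\phi'\|^2$, hence at least $c\|Y_w'\|^2+\frac34g_0(m(\phi)^2-\delta\bar\phi^2)$.
2. The second is at least $ck_0\,m(Y^\perp)^2$. Indeed, $\mathsf H(c_+-Df)$ at $U_+$ is positive semidefinite with kernel $\mathbb Rr$.
3. The third equals $-\frac12g_0m(\phi)^2$, because $(Df(\bar U)-\sigma)r=O(\delta)$.
4. By (1.3), $\ell(Y)=-\frac{M_*}\delta\int(1+o(1))\Theta\,\bar U'\cdot\mathsf HY$. So the fourth equals $M_*\theta_+h_0^2\,\delta\bar\phi^2$. This is at least $g_0\delta\bar\phi^2$, since $M_*\theta_+h_0^2\ge(3-o(1))g_0$.

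Choose $k_0$ large and then $\delta$ small. We obtain $\mathfrak D_0(Y)\ge c(m(Y)^2+\|Y_w'\|^2)$. By (2.7), we can choose $\epsilon_1,\epsilon_2$ independently of $\delta$ so that
$$\mathfrak D(Y)\ge c\|Y\|_{\mathcal D}^2.$$
The energy estimate now follows from Lemma 2.1.

If $\mathcal LY=\lambda Y$ with $Y\in H^2$ and $\operatorname{Re}\lambda\ge0$, then $\operatorname{Re}\lambda\,\mathcal E(Y,Y)+\mathfrak D(Y)=0$. So $Y=0$, which proves (S). ∎

### 7.2. Large data on bounded time intervals

We use the following theorem of Li and Liang [LL, Theorem 1.1 and Lemmas 1.1–1.2], which includes earlier results of Kazhikhov and Jiang. It is stated there for the state $(1,0,1)$; scaling and Galilean invariance give the general case.

> If $\|q_0-q_+\|_{H^1}\le M$ and $v_0,\theta_0\ge1/M$, then (1.1) has a unique global strong solution $q^0=q_++z^0$. The quantities $\sup_t\|z^0\|_{H^1}$, $\sup(1/v^0+1/\theta^0)$ and $\int_0^\infty(\|z^0_x\|^2+\|z^0_{w,xx}\|^2)dt$ are bounded by a constant $C(M)$.

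For such a solution, $\|z^0_x\|\le\varepsilon_{C(M)}$ at some time bounded in terms of $M$. From that time on, Theorem 2 for the constant profile applies. Therefore
$$
S(z^0(t))\le C_1(M)(1+t)^{-1/4}\qquad(t\ge0). \tag{7.2}
$$

**Lemma 7.2.** *For each $M\ge1$ there is $N(M)$ with the following property. Let $T\ge1$, and let $\delta\le\delta_1(M,T)$ be sufficiently small. If a solution satisfies the bounds (1.4) at time $t_0$, then it exists on $[t_0,t_0+T]$, and there*
$$
\|z(t)\|_{H^1}\le N(M),\qquad v,\theta\ge1/N(M),\qquad S(z(t))\le N(M)(1+t-t_0)^{-1/4}.
$$

*Proof.* By translation, assume $t_0=0$ and $X(0)=0$. Let $q^0=q_++z^0$ be the solution with $z^0(0)=z(0)$. For small $\delta$, the theorem above applies to it with $2M$ in place of $M$. In the original coordinates put
$$e=q-\bar q(x-\sigma t)-z^0,\qquad e(0)=0.$$
We have $\|\bar q-q_+\|_\infty+\|\bar q'\|_{H^1}\le C\delta$.

The equations for $q_w=(u,\theta)$ have the form
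$$
q_{w,t}=\mathsf D(v)q_{w,xx}+\mathsf G_1(q)q_x+\mathsf G_2(q)[q_x,q_{w,x}],\qquad \mathsf D(v)=\operatorname{diag}\Big(\frac\mu v,\frac\kappa{c_vv}\Big),
$$
with smooth coefficients and with $\mathsf G_2(q)$ bilinear. While $\delta+\|e\|_{H^1}$ is small in terms of $M$, subtraction gives $e_{1,t}=e_{2,x}$ and
$$
\|e_{w,t}-\mathsf D(v)e_{w,xx}\|\le C(M)\Big[\big(1+\|z^0_{w,xx}\|\big)\big(\delta+\|e\|_{H^1}\big)+\|e_{w,x}\|_\infty\Big].
$$
Take the $H^1$ energy estimate and use $\|e_{w,x}\|_\infty^2\le2\|e_{w,x}\|\|e_{w,xx}\|$. This gives
$$
\frac d{dt}\|e\|_{H^1}^2\le C(M)\big(1+\|z^0_{w,xx}\|^2\big)\big(\delta^2+\|e\|_{H^1}^2\big).
$$
By Gronwall's inequality and continuation, the solution exists on $[0,T]$ for small $\delta$, and $\|e\|_{H^1}\le C(M,T)\delta$.

Since $\|\varpi\|_{L^1}\le C$, we have $|X'|\le C\|z\|_\infty\le C(M)$. So shifting the profile by $X(t)$ changes it by at most $C(M)T\delta$ in $H^1$. Thus $z(t)$ is within $C(M,T)\delta$ of a translate of $z^0(t)$ in $H^1$. For small $\delta$, the claims follow from the bounds on $z^0$ and (7.2). ∎

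### 7.3. Conclusion

Decrease $S_*$ so that, for small $\delta$, the bound $S(z)\le S_*$ implies $v\ge v_+/2$ and $\theta\ge\theta_+/2$. Put
$$
M_1=\max\{M,\ C_*N(M),\ 2/v_+,\ 2/\theta_+\}.
$$
Choose $T\ge1$ with $N(M_1)T^{-1/4}\le S_*$. Then choose $\delta_0\le\min\{\delta_1(M,2T),\delta_1(M_1,2T)\}$, small enough for Lemma 7.1.

Lemma 7.2 at time $0$, applied with $M$ and with $M_1$, gives
$$\|z(T)\|_{H^1}\le N(M),\qquad S(z)\le S_*\ \text{ on }[T,2T].$$

Suppose that $S(z)\le S_*$ on $[T,nT]$ for some $n\ge2$. By Lemma 7.1, $\|z\|_{H^1}\le C_*N(M)\le M_1$ on that interval. So (1.4) holds at time $(n-1)T$ with $M_1$ in place of $M$. Lemma 7.2 extends the solution to time $(n+1)T$ and gives $S(z)\le S_*$ on $[nT,(n+1)T]$.

By induction the solution is global, $v$ and $\theta$ are bounded above and away from zero, and
$$
\sup_{t\ge T}\|z(t)\|_{H^1}\le M_1,\qquad \int_T^\infty\|z_x\|^2dt\le M_1^2 .
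$$

Now fix $\delta\le\delta_0$. The shock satisfies (S); let $\varepsilon_{M_1}$ be its threshold in Theorem 2. There is $t_*\in[T,\,T+1+M_1^2\varepsilon_{M_1}^{-2}]$ with $\|z_x(t_*)\|\le\varepsilon_{M_1}$. After a translation, Theorem 2 applies from time $t_*$. It gives (1.6), and it bounds the left side of (1.5) by a constant depending only on $M$ and the shock.

If $\|z_0\|_{H^1}\ge\varepsilon_{M_1}$, this bound is (1.5). Otherwise Theorem 2 applies from time $0$ and gives (1.5) directly. ∎
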